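\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\bgam}{\overline{\Gamma}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\rank}{\mathop{\mathrm{rank}}}
\newcommand{\wrr}{\mathbin{\mathrm{wr}}}

\title{Almost Synchronizing Groups and the Non-Synchronizing Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A primitive group $G$ is \emph{almost synchronizing} if, together with any map of non-uniform kernel, it generates a constant. Ara\'ujo, Bentz and Cameron proved that this happens when the non-synchronizing parameter $m(G)$ is $2$ and a second parameter $M(G)$ is at most $1/2$. We remove the second condition and replace the first by $m(G)\le3$. More generally, we give a criterion that applies at every value of the parameter.

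These results come from a sharp theorem about a single map. Suppose that $G$ fails to synchronize a non-uniform map $t$, and that the semigroup $\langle G,t\rangle$ has parameter $m$. Then $m\ge4$, and its elements of least rank have kernel classes of size at most $(m-1)^2$. This size can exceed $(m-1)(m-2)$ only if it equals $(m-1)^2$ and $G$ preserves a square grid. For every $m\ge4$ there are infinitely many examples attaining the bound. The same construction gives primitive groups of degree $n$ with more than $n/200$ non-synchronizing ranks, answering a question of Ara\'ujo, Bentz, Cameron, Royle and Schaefer.
\end{abstract}

\section{Introduction}

A machine with finitely many states has been left in an unknown one. We cannot look inside it, but we know what each of its buttons does, and we want a sequence of buttons that will bring it to a known state. The buttons are transformations of the set $X$ of states, and such a sequence exists exactly when they generate a constant map. The invertible buttons generate a permutation group, and one may ask how much this group alone tells us.

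Let $|X|=n$, and let $S_n$ and $T_n$ be the symmetric group and the full transformation monoid on $X$. Maps act on the right. A group $G\le S_n$ \emph{synchronizes} $t\in T_n\setminus S_n$ if $\langle G,t\rangle$ contains a constant. It is \emph{synchronizing} if it synchronizes every such $t$; see \cite{acs,cam} for surveys. A map is \emph{uniform} if its kernel classes all have the same size. Neumann \cite{pmn} showed that when $G$ is primitive, the elements of least rank in $\langle G,t\rangle$ are uniform. This led Ara\'ujo, Bentz and Cameron \cite{abc} to call $G$ \emph{almost synchronizing} if it synchronizes every non-uniform map.

Their main theorem uses the following notions. A partition $P$ of $X$ with $1<|P|<n$ is \emph{non-synchronizing} if there is a set $S$ such that $Sg$ is a section of $P$ for all $g\in G$. If $T$ is a part of $P$, we call $(S,T)$ a \emph{non-synchronizing pair}. Let $\bgam_S$ be the graph in which two distinct points are joined when no translate $Sg$ contains both. Put
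\[
m(S,T)=1+\max_{z\notin T}|\bgam_S(z)\cap T|,
\]
and let $m(G)$ be the largest value of $m(S,T)$. Let $M(G)$ be the largest proportion of parts shared by two distinct non-synchronizing partitions of equal rank. By \cite[Theorem 3.5]{abc}, a primitive group with $m(G)=2$ and $M(G)\le1/2$ is almost synchronizing. That paper asks whether the condition on $M(G)$ can be dropped, and what happens for larger $m(G)$ (Problems 10.2 and 10.4).

The conjecture of \cite{abc} that all primitive groups are almost synchronizing was disproved in \cite{abcrs}, the smallest counterexample having degree $45$. So some hypothesis is needed. On the positive side, Roberson \cite{rob} extended the work of Godsil and Royle \cite{gr} by proving that every singular endomorphism of a primitive strongly regular graph is a colouring. This settles the groups of permutation rank $3$. Several graphs in the Hamming scheme were treated by Schaefer \cite{sch}, and maps of very small or very large rank in \cite{ac,abcrs}. We know of no earlier improvement of the criterion in terms of $m(G)$.

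\begin{theorem}\label{main}
Let $G$ be a primitive group such that
\[
|T|>\bigl(m(S,T)-1\bigr)\bigl(m(S,T)-2\bigr)
\]
for every non-synchronizing pair $(S,T)$. Then $G$ is almost synchronizing. In particular, every primitive group with $m(G)\le3$ is almost synchronizing.
\end{theorem}

The number $m(G)$ takes account of all non-synchronizing partitions, including those that have nothing to do with a given map $t$. We therefore work with a parameter $m(U)\le m(G)$ attached to the monoid $U=\langle G,t\rangle$. Theorem~\ref{local} shows that if $t$ is non-uniform and not synchronized, then $m(U)\ge4$, and the elements of least rank in $U$ have kernel classes of size at most $(m(U)-1)^2$. It also shows that the largest sizes force a grid structure. Theorem~\ref{sharp} shows that both inequalities are best possible. We do not determine whether the number $3$ in Theorem~\ref{main} is best possible for $m(G)$ itself; see Section~\ref{problems}.

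Our examples have a further consequence. A \emph{non-synchronizing rank} of $G$ is the rank of a singular map that $G$ does not synchronize. Primitive groups with about $\sqrt n$ such ranks were found in \cite{abcrs}, and Section 9 of that paper asks whether the number is always $o(n)$. Theorem~\ref{ranks} shows that it is not.

\section{Notation and preliminary results}

Throughout, $G\le S_n$ is primitive. We use primitivity mostly through the following standard lemma.

\begin{lemma}\label{prim}
Let $\mathcal F$ be a $G$-invariant family of subsets of $X$ having a member $F$ with $1<|F|<n$.
\begin{itemize}
\item[(a)] If $x\ne y$, then some member of $\mathcal F$ contains $x$ and not $y$. In particular, every point lies in at least two members.
\item[(b)] If a non-empty set $W$ contains every member of $\mathcal F$ that it meets, then $W=X$.
\end{itemize}
\end{lemma}

\begin{proof}
Lying in the same members of $\mathcal F$ is a $G$-invariant equivalence relation. It is not universal, so it is equality. All points lie in equally many members, and (a) follows. The connected components of $\mathcal F$ form a $G$-invariant partition with a part of size greater than $1$, which gives (b).
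\end{proof}

If $(S,T)$ is a non-synchronizing pair, then counting the pairs $(x,g)$ with $x\in T\cap Sg$ gives $|S||T|=n$, as in \cite{pmn}. The next lemma is a companion of the lemma of Ara\'ujo and Cameron \cite{ac} that excludes a complete graph with one edge removed.

\begin{lemma}\label{gap}
Every non-synchronizing pair satisfies $m(S,T)\le|T|-1$.
\end{lemma}

\begin{proof}
Otherwise some $z\notin T$ is joined in $\bgam_S$ to all points of $T$ except possibly one, say $x$. Then every translate of $S$ containing $z$ contains $x$, contrary to Lemma~\ref{prim}(a).
\end{proof}

Let $U$ be a monoid with $G\le U\le T_n$, whose least rank $k$ satisfies $1<k<n$. Put $p=n/k$. The kernel classes of the elements of rank $k$ will be called \emph{cells}, and their images \emph{sections}. Two distinct points are \emph{adjacent} if they lie in a common cell. (This is the complement of the graph $\mathrm{Gr}(U)$ of \cite{ck,abc}.) Define
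\[
\mu=\max\{\,|\{x\in T: x\text{ is adjacent to }z\}| : T\text{ a cell},\ z\notin T\,\},
\qquad m(U)=\mu+1 .
\]

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If $T$ is a cell, $S$ a section and $f\in U$, then $Tf^{-1}$ is a cell and $Sf$ is a section.
\item[(b)] Every section $S$ meets every cell $T$ exactly once. So $(S,T)$ is a non-synchronizing pair and $|T|=p$.
\item[(c)] There are a section $S$ and a cell $T$ with $m(U)\le m(S,T)$. Hence $m(U)\le m(G)$ and $p\ge\mu+2$.
\item[(d)] A point adjacent to more than $\mu$ points of a cell lies in that cell. Distinct cells have at most $\mu$ common points.
\end{itemize}
\end{lemma}

\begin{proof}
If $e$ has rank $k$, so do $ef$ and $fe$, and $fe$ has the same image as $e$. This gives (a). If $e'$ also has rank $k$, then so does $e'e$, and therefore $Xe'$ is a section of the kernel of $e$. This gives (b). By (b), adjacent points are joined in $\bgam_S$ for every section $S$. So (c) follows on choosing a cell that attains $\mu$ and using Lemma~\ref{gap}. Part (d) is immediate from the definition of $\mu$.
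\end{proof}

An element of $U$ is \emph{intermediate} if its rank lies strictly between $k$ and $n$. By Lemma~\ref{basic}(b), every non-uniform element is intermediate.

\section{The main result}

In this section we assume that $U$ has an intermediate element, and we choose one, $f$, of least rank. Then $fgf$ has rank $k$ or $\rank(f)$ for each $g\in G$. The idea of exploiting this alternative comes from \cite[Lemma 3.1]{abc}.

Let $J=Xf$, and give each $x\in J$ the \emph{weight} $w(x)=|xf^{-1}|$. A \emph{trace} is a set $T\cap J$, where $T$ is a cell. Its preimage is the cell $Tf^{-1}$, so every trace has total weight $p$. In particular, no trace properly contains another. Put
\[
J_0=\{x\in J: w(x)<p\}.
\]
This set is non-empty since $\rank(f)>k$. A trace that meets $J_0$ has at least two points and is contained in $J_0$.

\begin{lemma}\label{weights}
\begin{itemize}
\item[(a)] Each $x\in J_0$ lies on at least two traces, and $w(x)\le\mu$.
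\item[(b)] If $x\in J_0$ and $w(x)\ge2$, then $x$ lies on a trace with at most $\mu$ points.
\item[(c)] Some point of $J_0$ has weight at least $2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y\ne x$ lie on a trace through $x$. A cell containing $x$ and not $y$ gives a second trace. The preimages of these two traces are distinct cells containing $xf^{-1}$, so $w(x)\le\mu$.

(b) Every point lies in the same number $r$ of cells. By Lemma~\ref{prim}(a), fewer than $r$ cells contain $xf^{-1}$. So there are distinct cells $T,T'$ through $x$ with $Tf^{-1}=T'f^{-1}$. They have the same trace, which lies in $T\cap T'$.

(c) Otherwise every cell meeting $J_0$ has a trace of size $p$, and so lies in $J_0$. Then $J_0=X$ by Lemma~\ref{prim}(b), although $f$ is singular.
\end{proof}

It follows that $\mu\ge2$ and $p\le\mu^2$. This already shows that the condition on $M(G)$ in \cite{abc} is unnecessary. To go further we assume, until the end of Lemma~\ref{grid}, that
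\begin{equation}\label{big}
p>\mu(\mu-1).
\end{equation}
By Lemma~\ref{weights}(a), every trace in $J_0$ then has at least $\mu$ points. By parts (b) and (c), some point of $J_0$ has weight exactly $\mu$.

A \emph{fibre} is a $G$-translate of a set $xf^{-1}$ with $x\in J_0$. Every fibre lies in a cell and has at most $\mu$ points. A \emph{line} is a fibre with exactly $\mu$ points; we have just seen that lines exist.

Fix a connected component $C$ of the adjacency graph induced on $J_0$, and call its $G$-translates \emph{layers}. Note that $1<|C|<n$. The \emph{traces of a layer} $D$ are its non-empty intersections with cells. For $D=C$ these are just the traces that meet $C$. Hence each trace of $D$ has at least $\mu$ points, none properly contains another, and each point of $D$ lies on at least two of them. We write $N_D(x)$ for the set of points of $D$ adjacent to $x$.

\begin{lemma}\label{dich}
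Let $D$ be a layer and let $K$ be a fibre containing a point $x\in D$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $K$ is a line and is a trace of $D$.
\item[(ii)] There are pairwise disjoint fibres $K_y$ $(y\in D)$, with $K_x=K$ and $K_y\cap D=\{y\}$, such that $\bigcup_{y\in\tau}K_y$ is a cell for every trace $\tau$ of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
The alternatives are exclusive since $\mu\ge2$. We may assume that $D=C$. Write $K=a(gf)^{-1}$, where $a\in J_0$ and $g\in G$.

Suppose that $fgf$ has rank $k$. The non-empty set $Kf^{-1}=a(fgf)^{-1}$ is then a cell, so $K\cap J$ has weight $p$. As $K$ lies in a cell, $K\cap J$ is a trace. This trace passes through $x$, so it has at least $\mu\ge|K|$ points. Thus (i) holds.

Otherwise $fgf$ has the same rank as $f$, so $gf$ permutes $J$. Some positive power $e$ of $gf$ fixes $J$ pointwise. It has image $J$ and the same kernel as $gf$. Put $K_y=ye^{-1}$ for $y\in C$. These sets are disjoint translates of kernel classes of $f$, with $K_y\cap J=\{y\}$ and $K_x=K$. If $\tau=T\cap J$ is a trace of $C$, then $\bigcup_{y\in\tau}K_y=Te^{-1}$ is a cell. Since $|\tau|\ge2$, each $K_y$ has fewer than $p$ points, and so is a fibre.
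\end{proof}

We call $K$ \emph{inner} for $D$ in case (i), and \emph{outer} in case (ii). An outer fibre through $x$ lies in a common cell with each trace of $D$ through $x$. In particular, all its points are adjacent to all points of $N_D(x)$.

Two distinct lines through a point will be called \emph{coplanar} if they lie in a common cell. That cell is unique by Lemma~\ref{basic}(d).

\begin{lemma}\label{outer}
Let $x$ be a point of a layer $D$.
\begin{itemize}
\item[(a)] If two outer fibres $K,K'$ through $x$ lie in a common cell, then $|K\cup K'|\le\mu$.
\item[(b)] Two distinct lines through $x$ are coplanar if and only if one is inner and the other is outer.
\item[(c)] Suppose that $L,L'$ are distinct outer lines through $x$. Then every trace of $D$ through $x$ has exactly $\mu$ points. Moreover, $N_D(x)$ is the set of points $z\notin L\cup L'$ such that each of $L\cup\{z\}$ and $L'\cup\{z\}$ lies in a cell.
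\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $T$ be the cell. A trace of $D$ through $x$ other than $T\cap D$ contains a point $z\notin T$, and $z$ is adjacent to all of $K\cup K'$.

(b) Two distinct inner lines are not coplanar, since a cell has only one trace. Two distinct outer lines are not coplanar, by (a). An inner line and an outer line are coplanar by Lemma~\ref{dich}(ii).

(c) Let $\tau$ be a trace of $D$ through $x$, and take cells $T\supseteq L\cup\tau$ and $T'\supseteq L'\cup\tau$. They are distinct by (b), so $\tau=T\cap T'$ and $|\tau|=\mu$.

Every point of $N_D(x)$ has the stated property. Conversely, let $z$ have this property. Take a cell $T\supseteq L\cup\{z\}$, put $\tau=T\cap D$, and take a cell $T'\supseteq L'\cup\tau$. The point $z$ is equal or adjacent to each of the $2\mu-1>\mu$ points of $L'\cup\tau$. So $z\in T'$, and hence $z\in T\cap T'=\tau$.
\end{proof}

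\begin{lemma}\label{pencil}
Through every point there are two coplanar lines.
\end{lemma}

\begin{proof}
Suppose not. By transitivity there are then no coplanar lines at all. So at each point of a layer $D$, either all lines are inner or all are outer. The set of points of the first kind contains every line that it meets. It is not the whole of $X$, so it is empty by Lemma~\ref{prim}(b).

Every point lies on at least two lines. Lemma~\ref{outer}(c) therefore shows that $N_D(x)$ is the same for all layers $D$ through $x$. Since layers are connected, two layers that meet are equal. This contradicts Lemma~\ref{prim}(a).
\end{proof}

By Lemmas~\ref{outer}(b) and~\ref{pencil}, coplanarity defines a complete bipartite graph on the lines through $x$, with both sides non-empty. We call its sides the two \emph{pencils} at $x$. They do not depend on the choice of a layer.

For each layer through $x$, one pencil consists of the inner lines and the other of the outer lines. It follows that \emph{coplanar lines meet in just one point}. By Lemma~\ref{prim}(a), each line through $x$ is outer for some layer through $x$. So each pencil is outer for some layer through $x$, and inner for another.

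\begin{lemma}\label{square}
We have $p=\mu^2$.
\end{lemma}

\begin{proof}
First we show that every fibre is a line or a singleton. Let $K$ be a fibre through $x$ with $|K|<\mu$. It is outer for every layer through $x$. Let $L$ be a line through $x$. Using a layer for which $L$ is inner, we see that $K\cup L$ lies in a cell. Using a layer for which $L$ is outer, we get $K\subseteq L$ from Lemma~\ref{outer}(a). Taking one line $L$ from each pencil gives $K=\{x\}$.

Now let $L,L'$ be coplanar lines through $x$, lying in the cell $T$. Apply Lemma~\ref{dich}(ii) to $L'$ and a layer for which $L$ is inner. This partitions $T$ into $\mu$ fibres $K_y$ $(y\in L)$, with $K_y\cap L=\{y\}$. If $j$ of these are singletons, then $p=\mu^2-j(\mu-1)$. By \eqref{big}, $j\le1$.

Suppose that $j=1$. Then $\mu\ge3$, since $p\ge\mu+2$. Interchanging $L$ and $L'$ gives a second partition of $T$, again into one singleton and $\mu-1$ lines, and one of these lines is $L$. So $T$ contains a line $L''$ disjoint from $L$. Its $\mu$ points lie on the $\mu-1$ lines among the $K_y$, so it meets one of them in at least two points. These two lines are distinct and coplanar, a contradiction.
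\end{proof}

\begin{lemma}\label{two}
Every pencil contains at least two lines.
\end{lemma}

\begin{proof}
Let $x,y$ be points of a line $L$, and let $D$ be a layer for which $L$ is inner. For each outer line $L'$ through $x$, Lemma~\ref{dich}(ii) provides an outer fibre $K_y$ through $y$ in the cell containing $L\cup L'$. As $p=\mu^2$, this fibre is a line. Distinct lines $L'$ give distinct cells, by Lemma~\ref{outer}(b). They therefore give distinct lines $K_y$, since $L\cup K_y$ lies in only one cell.

By symmetry, $x$ and $y$ lie on equally many outer lines. By transitivity they lie on equally many lines, and hence on equally many inner lines. Thus the size of the pencil containing $L$ is the same at all points of $L$.

Suppose that this size is $1$ for some line. Such lines form a $G$-invariant family, so every point lies on at least two of them. Hence every point lies on exactly two lines. Let $T$ be a cell containing two coplanar lines. The two partitions of $T$ in the proof of Lemma~\ref{square} consist of lines, and they have no line in common. So $T$ contains every line that it meets, contrary to Lemma~\ref{prim}(b).
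\end{proof}

Lemma~\ref{outer}(c) now applies at every point of every layer. In particular, all traces of layers have $\mu$ points. Since $p=\mu^2$, all the fibres $K_y$ in Lemma~\ref{dich}(ii) are lines.

\begin{lemma}\label{layers}
Every point lies in exactly two layers. They have different outer pencils, and they have no other common point.
\end{lemma}

\begin{proof}
Let $D,D'$ be layers through $x$. If they have the same outer pencil at $x$, then $N_D(x)=N_{D'}(x)$ by Lemma~\ref{outer}(c).

If they do not, take lines $L\subseteq D$ and $L'\subseteq D'$ through $x$, and let $T$ be the cell containing both. A point of $N_D(x)\cap N_{D'}(x)$ would be adjacent to all of $L\cup L'$, and so would lie in $T$. But $T\cap D\cap D'=L\cap L'=\{x\}$. So in this case $N_D(x)$ and $N_{D'}(x)$ are disjoint.

Suppose now that $N_D(x)=N_{D'}(x)$, and let $y$ belong to this set. Then $x\in N_D(y)\cap N_{D'}(y)$, so $N_D(y)=N_{D'}(y)$ by what we have just shown. By connectedness, $D=D'$. Thus each pencil at $x$ is outer for exactly one layer. The last assertion follows from Lemma~\ref{prim}(a).
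\end{proof}

\begin{lemma}\label{grid}
The set $X$ can be identified with $Y\times Y$ in such a way that $G\le\Aut(\Theta)\wrr S_2$, where $\Theta$ is a connected non-complete graph on $Y$. Moreover, $\mu\ge3$ and $|Y|\ge5$.
\end{lemma}

\begin{proof}
Let $D$ be a layer. For $y\in D$, let $D^y$ be the other layer through $y$. Let $L$ be an outer line through $x\in D$, and let $K_y$ $(y\in D)$ be the lines given by Lemma~\ref{dich}(ii). Each $K_y$ is inner for $D^y$. Take $x'\in L$, and let $D'$ be the layer through $x'$ for which $L$ is outer.

We claim that every $K_y$ meets $D'$ in exactly one point. This holds for $y=x$. Suppose that it holds for $y$, and let $\tau$ be a trace of $D$ through $y$. The cell $\bigcup_{u\in\tau}K_u$ meets $D'$ in a trace $\sigma$ with $\mu$ points. If some $K_u$ with $u\in\tau\setminus\{y\}$ met $D'$ twice, it would be inner for $D'$, and so would equal $\sigma$. This is impossible, since $\sigma$ meets $K_y$. So $\sigma$ meets each of the $\mu$ lines $K_u$ exactly once. The claim follows because $D$ is connected.

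Let $y\varphi$ be the point of $K_y\cap D'$. The map $\varphi:D\to D'$ is injective and takes traces to traces. The adjacency graphs on $D$ and $D'$ have equally many vertices and equally many edges, so $\varphi$ is an isomorphism between them. Also $y\varphi\in D^y$ and $D^y\ne D'$.

Say that two layers \emph{cross} if they are distinct and meet, and that they are \emph{parallel} if they are crossed by the same layers. Parallelism is a $G$-invariant equivalence relation, and crossing layers are not parallel. By Lemma~\ref{layers}, each layer is crossed by exactly $|C|$ others. Since every $D^y$ crosses $D'$, the layers $D$ and $D'$ are parallel.

Each point determines an unordered pair of parallel classes, namely the classes of its two layers. We have shown that all points of a line determine the same pair. By Lemma~\ref{prim}(b), all points of $X$ do. So there are just two parallel classes, which we call rows and columns. Every point lies in one row and one column, and every row meets every column exactly once.

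Each row induces a graph on the set of columns. The maps $\varphi$ show that rows meeting a common line induce the same graph. By Lemma~\ref{prim}(b) again, all rows induce the same graph. Likewise, all columns induce the same graph on the set of rows. Both graphs are isomorphic to the connected adjacency graph $\Theta$ on $C$, so we may identify both of them with $\Theta$. As $G$ preserves layers, parallelism and adjacency, we obtain $G\le\Aut(\Theta)\wrr S_2$.

Let $\tau,\tau'$ be distinct traces of $C$ through a point $x$, and let $z\in\tau'\setminus\tau$. Take an outer line $L$ through $x$ and a cell $T\supseteq L\cup\tau$. Then $z\notin T$, and $z$ is adjacent to the $\mu$ points of $L$. So $z$ is adjacent to no point of $\tau\setminus\{x\}$. Hence $\Theta$ is not complete, $\tau\cap\tau'=\{x\}$, and $|Y|\ge2\mu-1$.

Finally, suppose that $\mu=2$. The edges of $\Theta$ are then the traces of $C$. If $S$ is a section, then $Sf$ is a section contained in $J$, so it meets each of these edges exactly once. Thus $\Theta$ is bipartite. Its Cartesian square is a connected bipartite $G$-invariant graph on $X$, contrary to primitivity. So $\mu\ge3$ and $|Y|\ge5$.
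\end{proof}

We now drop assumption \eqref{big} and collect what has been proved.

\begin{theorem}\label{local}
Let $G\le S_n$ be primitive, and let $U$ be a monoid with $G\le U\le T_n$, of least rank $k>1$. Suppose that $U$ has an element whose rank lies strictly between $k$ and $n$. Put $m=m(U)$ and $p=n/k$. Then $m\ge4$, and one of the following holds.
\begin{itemize}
\item[(a)] $p\le(m-1)(m-2)$.
\item[(b)] $p=(m-1)^2$, and $G\le\Aut(\Theta)\wrr S_2$ in the product action, for a connected non-complete graph $\Theta$ with at least five vertices.
\end{itemize}
\end{theorem}

\begin{proof}
If \eqref{big} holds, apply Lemmas~\ref{square} and~\ref{grid}. Otherwise $\mu+2\le p\le\mu(\mu-1)$, which gives (a) and $\mu\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ does not synchronize a non-uniform map $t$. Then Theorem~\ref{local} applies to $U=\langle G,t\rangle$. We find a non-synchronizing pair that violates the hypothesis. In case (a), the pair given by Lemma~\ref{basic}(c) does so.

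In case (b), let $\Theta$ have vertex set $Y$ of size $N\ge5$, and let $S$ be the diagonal of $Y\times Y$. Every translate of $S$ has the form $\{(y,y\alpha):y\in Y\}$ with $\alpha\in\Aut(\Theta)$. So it is a section of the partition into rows. Choose distinct vertices $a,a',a''$ such that $\{a,a'\}$ is an edge of $\Theta$ and $\{a,a''\}$ is not, and put $T=\{a\}\times Y$. Let $b$ be any vertex, of valency $d$, say.

In $\bgam_S$, the point $(a',b)$ is joined to the $N-d$ points $(a,c)$ for which $\{b,c\}$ is not an edge of $\Theta$. The point $(a'',b)$ is joined to the other $d$ points of $T$, and also to $(a,b)$. Hence $m(S,T)-1\ge(N+1)/2$, and
\[
\bigl(m(S,T)-1\bigr)\bigl(m(S,T)-2\bigr)\ge\frac{N^2-1}{4}\ge N=|T|.
\]
This proves the first assertion. If $m(G)\le3$, then the hypothesis holds for every pair by Lemma~\ref{gap}.
\end{proof}

\section{Examples}

\paragraph{A group of parameter $3$}
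Let $G$ be $S_{12}$ acting on the $220$ triples of a $12$-set. This group has permutation rank $4$. We show that $m(G)=3$. Thus $G$ is almost synchronizing by Theorem~\ref{main}, although it is covered neither by \cite{abc} nor by \cite{rob}.

Let $(S,T)$ be a non-synchronizing pair. No intersection size of two distinct triples can occur both in $S$ and in $T$. So for some $i\in\{0,1,2\}$, one of $S,T$ is a clique and the other a coclique in the graph joining triples with $i$ common points. Since $|S||T|=220$, both have maximum size, by the clique--coclique bound for vertex-transitive graphs.

For $i=2$ the clique number is $10$. A coclique of size $22$ would be a Steiner triple system on $12$ points, and there is none. For $i=1$, a clique either has a common point, and so has at most five members, or has at most seven members \cite{deza}. The Fano plane shows that the clique number is $7$, which does not divide $220$.

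So $i=0$. The clique is a partition of the $12$-set into four triples. The coclique is an intersecting family of $55$ triples, and by the Erd\H os--Ko--Rado theorem \cite{ekr} it consists of all triples through a point. Any two such families meet, so they cannot be the parts of a partition. Thus $S$ is the coclique and $T$ is the clique. Such pairs exist, since by Baranyai's theorem \cite{bar} the $220$ triples can be divided into partitions of the $12$-set. In $\bgam_S$ two triples are joined when they are disjoint. A triple outside $T$ is disjoint from at most two members of $T$, and this number is attained. So $m(G)=3$.

\paragraph{Examples from strong products}
The product examples in \cite{abcrs} come from Cartesian squares of graphs. We use complements of strong powers instead.

Let $H$ be primitive on $Y$. Let $\approx$ be an $H$-invariant reflexive symmetric relation on $Y$. Let $e$ be a uniform idempotent with image $S$, where $1<|S|<|Y|$, such that
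\begin{itemize}
\item $ye=y'e$ implies $y\approx y'$;
\item distinct points of $S$ are unrelated.
\end{itemize}
Such data exist whenever $H$ is non-synchronizing. Indeed, let $e$ retract a non-synchronizing partition onto its section $S$, and let $\approx$ mean ``equal or joined in $\bgam_S$''.

Extend $\approx$ to $Y^l$ by requiring it in every coordinate. Let $E_l$ be the monoid of maps $h$ on $Y^l$ for which $xh\approx x'h$ implies $x\approx x'$. It contains $H\wrr S_l$, and $e\in E_1$. Every element of $E_l$ is injective on $S^l$. So for $l\ge1$, no singular element of $E_l$ is synchronized by $H\wrr S_l$. We take $Y^0$ to be a single point.

\begin{lemma}\label{build}
Given $h_s\in E_{l-1}$ for each $s\in S$, define $h$ on $Y\times Y^{l-1}$ by
\[
(y,z)h=(ye,\,zh_{ye}).
\]
Then $h\in E_l$ and $\rank(h)=\sum_{s\in S}\rank(h_s)$. The kernel classes of $h$ are the sets $se^{-1}\times Z$, where $s\in S$ and $Z$ is a kernel class of $h_s$.
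\end{lemma}

\begin{proof}
Suppose that $(y,z)h\approx(y',z')h$. Then $ye$ and $y'e$ are related points of $S$, so both are equal to some $s$. Hence $y\approx y'$ and $zh_s\approx z'h_s$, and the latter gives $z\approx z'$. The other statements are clear.
\end{proof}

\begin{theorem}
If $H$ is primitive and non-synchronizing, and $K$ is transitive of degree $l\ge2$, then $H\wrr K$ in its product action is primitive and is not almost synchronizing.
\end{theorem}

\begin{proof}
The degree of $H$ is composite, so $H$ is not regular. Hence $H\wrr K$ is primitive \cite[Lemma 2.7A]{dm}. By Lemma~\ref{build}, $E_{l-1}$ has a singular element. Take this element as one of the maps $h_s$, and let the others be the identity. The resulting map $h\in E_l$ is non-uniform.
\end{proof}

We now take $Y=\mathbb Z_q^{\,a}$ and $H=S_q\wrr S_a$, with $q\ge3$ and $a\ge2$. Let $\approx$ mean ``at Hamming distance at most $1$''. Let $S$ be the set of words with coordinate sum zero, and let $e$ alter the first coordinate of a word so as to make its sum zero.

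\begin{theorem}\label{sharp}
For every $m\ge4$ there are infinitely many primitive groups $G$ having a non-uniform map $t$ such that $U=\langle G,t\rangle$ has $m(U)=m$ and least rank $n/(m-1)^2>1$.
\end{theorem}

\begin{proof}
Put $q=m-1$ and $G=H\wrr S_2$, so that $n=q^{2a}$. Obtain $t\in E_2$ from Lemma~\ref{build} by taking one of the maps $h_s$ to be $e$ and the others to be the identity. Its kernel classes have sizes $q$ and $q^2$.

If $g\in G$ interchanges the two factors of $Y\times Y$, then the image of $tgt$ lies in $S\times S$. So the least rank in $U\le E_2$ is $|S|^2=n/q^2$, and $p=q^2$.

The points of a cell are pairwise related. A set of pairwise related words of $Y$ lies in a coordinate line, that is, a set of $q$ words agreeing outside one coordinate. So every cell is a product of two coordinate lines. A word outside a coordinate line is related to at most one word on it. Hence a point outside a cell is adjacent to at most $q$ points of the cell, and $\mu\le q$. Theorem~\ref{local} gives $p\le\mu^2$, so $\mu=q$. As $a\ge2$ is arbitrary, there are infinitely many examples.
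\end{proof}

The smallest of these groups has degree $81$, with $t$ of rank $21$ and $m(U)=4$. For $q=3$ and general $a$, the rank of $t$ is $(n-2\sqrt n)/3$. It is conjectured in \cite[Conjecture 9.2]{abcrs} that primitive groups synchronize all singular maps of rank greater than $n/2$. Our examples show that the constant $1/2$ cannot be lowered below $1/3$, even for non-uniform maps.

\begin{theorem}\label{ranks}
For $l\ge3$, the primitive group $(S_3\wrr S_2)\wrr S_l$ of degree $n=9^l$ has more than $n/200$ non-synchronizing ranks.
\end{theorem}

\begin{proof}
Take $q=3$ and $a=2$, so that $|Y|=9$ and $|S|=3$. Let $A_l$ be the set of integers $j$ such that $E_l$ has an element of rank $3^l+6j$, and put $N_l=(9^l-3^l)/6$. The identity map shows that $N_l\in A_l$. Lemma~\ref{build} shows that
\[
A_{l-1}+A_{l-1}+A_{l-1}\subseteq A_l .
\]
In particular, $0\in A_l$ for all $l\ge0$.

We claim that for $l\ge1$, every integer in $[0,N_l]$ is a sum of six elements of $A_l$. This is clear for $l=1$, since $N_1=1$. For $l\ge2$ we have $N_l=9N_{l-1}+3^{l-1}\le12N_{l-1}$. So an integer in $[0,N_l]$ is the sum of at most twelve copies of $N_{l-1}$ and an integer in $[0,N_{l-1}]$. By induction it is a sum of eighteen elements of $A_{l-1}$, and hence of six elements of $A_l$.

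Now let $l\ge3$. An integer in $[0,4N_{l-2}]$ is the sum of at most three copies of $N_{l-2}$ and an integer in $[0,N_{l-2}]$. By the claim it is a sum of nine elements of $A_{l-2}$, so it belongs to $A_l$. The corresponding ranks are less than $n$, and their number exceeds
\[
4N_{l-2}=\tfrac23\,(9^{l-2}-3^{l-2})\ge\frac{4n}{729}>\frac n{200}.\qedhere
\]
\end{proof}

\section{Problems}\label{problems}

Theorem~\ref{sharp} shows that the inequalities in Theorem~\ref{local} cannot be improved. However, the groups in it have other non-synchronizing pairs with a larger parameter, as in the proof of Theorem~\ref{main}. So they do not decide the corresponding question for $m(G)$.

\begin{prob}
Find the largest $m_0$ such that every primitive group with $m(G)\le m_0$ is almost synchronizing.
\end{prob}

Theorem~\ref{main} gives $m_0\ge3$. The counterexample of degree $45$ in \cite{abcrs} has $|T|\le15$ for every pair, so Lemma~\ref{gap} gives $m_0\le13$. By Theorem~\ref{main} and Lemma~\ref{gap}, a counterexample with $m(G)=4$ must have a non-synchronizing partition with parts of size $5$ or $6$.

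\begin{prob}
Can a primitive group and a non-uniform map generate a semigroup of least rank $n/p$ with $5\le p\le8$?
\end{prob}

Values $p\le4$ are excluded by Theorem~\ref{local} and Lemma~\ref{basic}(c), and $p=9$ occurs by Theorem~\ref{sharp}.

The groups in Theorem~\ref{ranks} preserve a product structure, that is, they are non-basic. So part of the question from \cite{abcrs} remains.

\begin{prob}
Does a basic primitive group of degree $n$ have only $o(n)$ non-synchronizing ranks?
\end{prob}

\begin{thebibliography}{99}

\bibitem{abc} J. Ara\'ujo, W. Bentz and P. J. Cameron, Groups synchronizing a transformation of non-uniform kernel, \emph{Theoret. Comput. Sci.} 498 (2013), 1--9. Numbering as in arXiv:1205.0682.

\bibitem{abcrs} J. Ara\'ujo, W. Bentz, P. J. Cameron, G. Royle and A. Schaefer, Primitive groups, graph endomorphisms and synchronization, \emph{Proc. London Math. Soc.} 113 (2016), 829--867. Numbering as in arXiv:1504.01629.

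\bibitem{ac} J. Ara\'ujo and P. J. Cameron, Primitive groups synchronize non-uniform maps of extreme ranks, \emph{J. Combin. Theory Ser. B} 106 (2014), 98--114.

\bibitem{acs} J. Ara\'ujo, P. J. Cameron and B. Steinberg, Between primitive and $2$-transitive: synchronization and its friends, \emph{EMS Surv. Math. Sci.} 4 (2017), 101--184.

\bibitem{bar} Zs. Baranyai, On the factorization of the complete uniform hypergraph, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 91--108.

\bibitem{cam} P. J. Cameron, Synchronizing groups and weakly perfect graphs: a survey, arXiv:2609.12811.

\bibitem{ck} P. J. Cameron and P. A. Kazanidis, Cores of symmetric graphs, \emph{J. Aust. Math. Soc.} 85 (2008), 145--154.

\bibitem{deza} M. Deza, Solution d'un probl\`eme de Erd\H os--Lov\'asz, \emph{J. Combin. Theory Ser. B} 16 (1974), 166--167.

\bibitem{dm} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

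\bibitem{ekr} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{gr} C. Godsil and G. F. Royle, Cores of geometric graphs, \emph{Ann. Comb.} 15 (2011), 267--276.

\bibitem{pmn} P. M. Neumann, Primitive permutation groups and their section-regular partitions, \emph{Michigan Math. J.} 58 (2009), 309--322.

\bibitem{rob} D. E. Roberson, Homomorphisms of strongly regular graphs, \emph{Algebr. Comb.} 2 (2019), 481--497.

\bibitem{sch} A. Schaefer, Endomorphisms of the Hamming graph and related graphs, arXiv:1602.02186.

\end{thebibliography}

\end{document}
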